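# Stable primitivity rank does not control the Fourier coefficients of word measures on symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puder and Shomroni conjectured that the expectation of a stable irreducible character $\psi$ on a $w$-random permutation is $O((\dim\psi)^{-s\pi(w)})$, where $s\pi$ is Wilton's stable primitivity rank. We disprove this conjecture. We construct words of arbitrarily large stable primitivity rank with a decay exponent arbitrarily close to $1$, the universal lower bound due to Cassidy. We also show that $s\pi(w)$ can be arbitrarily close to $1$ while the primitivity rank of $w$ is arbitrarily large.

## 1. Introduction

Let $w$ be a word in a free group. A $w$-random element of $S_N$ is obtained by substituting independent uniform permutations for the letters of $w$.

A partition $\mu$ defines a *stable irreducible character* $\psi$, namely the character of $S_N$ indexed by $(N-|\mu|,\mu)$. Its *level* is $|\psi|=|\mu|$, and $\dim\psi\asymp N^{|\psi|}$. We write $\psi_k$ for the character indexed by $(N-k,k)$.

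For large $N$, the expectation $\mathbb E_w[\psi]$ is a rational function of $N$ [HP]. For nontrivial $\psi$, define $\beta(w,\psi)$ by
$$|\mathbb E_w[\psi]|\asymp(\dim\psi)^{-\beta(w,\psi)},$$
with $\beta=\infty$ if the rational function is zero.

The *primitivity rank* $\pi(w)$ is the least rank of a subgroup containing $w$ as a non-primitive element. Its stable version $s\pi(w)\le\pi(w)-1$ was introduced by Wilton [W2] and is recalled in §3.

**Conjecture** (Puder–Shomroni, [PS1, Conj. 1.2] and [PS2, Conj. 1.1]). *For every word $w$,*
$$\inf_{\psi\ne\mathrm{triv}}\beta(w,\psi)=s\pi(w).$$

### Previous results

- Puder and Parzanchevski [PP] proved that $\beta(w,\psi_1)=\pi(w)-1$. Hanany and Puder [HP] conjectured that $\beta(w,\psi)\ge\pi(w)-1$ for all $\psi$. Wilton conjectured that $s\pi=\pi-1$.
- Cassidy [C] proved that $\beta(w,\psi)\ge1$ whenever $w\neq1$ is not a proper power. This gives the Puder–Shomroni conjecture when $\pi(w)=2$.
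- Puder and Shomroni [PS2, Thms. 1.2 and 1.5] proved the analogous statement for wreath products. The bound $\beta\ge s\pi(w)$ holds for the stable irreducible characters of $G\wr S_N$ that do not involve the trivial character of $G$. Equality is attained for some $G=S_m$.
- Ta Shma [T] proved all three conjectures for generic words and for words of length at most $10$ in $F_4$. He disproved the Hanany–Puder and Wilton conjectures using the word $(abab^{-1})^2cac^{-1}$. The Puder–Shomroni conjecture is left open there as the corrected conjecture [T, Conj. 1.11].

### New results

**Theorem A.** *For every integer $Q\ge2$ there are a word $w$ in a finitely generated free group and an integer $d\geq 1$ such that*
$$s\pi(w)\ge Q\qquad\text{and}\qquad\beta(w,\psi_d)\le1+\frac1Q .$$

Thus the Puder–Shomroni conjecture is false. Combining Theorem A with Cassidy's theorem shows that no lower bound on $s\pi(w)$, however large, gives a uniform improvement of his exponent.

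**Corollary.** *For every $x\ge1$,*
$$\inf\{\beta(w,\psi): s\pi(w)\ge x,\ \psi\neq\mathrm{triv}\}=1.$$

Theorem A also refutes [PS1, Conj. 4.14], which implies the conjecture above. Characters of $S_N$ pull back to $G\wr S_N$, so the restriction on characters in [PS2, Thm. 1.5] is necessary for every compact group $G$.

A simpler construction shows that Wilton's conjecture fails by an unbounded factor.

**Theorem B.** *For every $Q\ge2$ there is a word $w$ with $\pi(w)\ge Q$ and $s\pi(w)\le1+1/Q$.*

We do not decide whether $\inf_\psi\beta(w,\psi)\le s\pi(w)$ always holds.

### Idea of the proof

The invariant $s\pi$ counts closed paths, but characters of $S_N$ also detect open paths. If a uniform permutation $b$ is conditioned to send $p$ to $q\ne p$, then $\psi_1(b)$ has mean $-1/(N-1)$. This contribution normally cancels against the case $p=q$. A second character can prevent the cancellation by forcing $p\ne q$.

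We apply this to many partial injections of one $m$-point set, whose domains have $L$ different dyadic sizes. All of them contribute to a Fourier coefficient simultaneously. Obtaining the same number of edges from closed cycles takes on the order of $L$ times as many vertices. A rigidity lemma converts this loss into a lower bound on $s\pi$. A rescaling operation then brings the decay exponent close to $1$.

## 2. The construction

Define two operations on words:
$$u*v=u\,s\,v\,s^{-1},\qquad R_\ell(v)=c*(c^\ell*v)^2 .$$
Each use of $*$ introduces a new letter $s$, and each use of $R_\ell$ introduces a new letter $c$. Thus $R_\ell(v)$ has three letters not occurring in $v$. Ta Shma's word has the related form $(abab^{-1})^2*a$.

Fix $Q$, and put $L=128Q^2$ and $m=2^{L-1}$.

**The words $g_i$.** For every ordered pair $(S,T)$ of subsets of $[m]$ with $|S|=|T|\in\{1,2,4,\dots,m\}$, take a letter $b=b_{S,T}$ and put $k_b=|S|$. List these letters as $b_1,\dots,b_B$. Take further letters $t_1,\dots,t_m$.

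For each $b=b_{S,T}$ and each $p\in S$, form the word $t_p\,b\,t_q^{-1}$, where $q$ is the image of $p$ under the increasing bijection $S\to T$. List these words as $g_1,\dots,g_n$. Then $n=\sum_b k_b$.

**The words $V_i$.** Let $K$ be a multiple of $m$ that is sufficiently large in terms of $Q$. Put
$$\eta=\frac1{12n},\qquad J=12nKL .$$
Take letters $x_1,\dots,x_K$. A *signed alphabet* consists of $x_1$ and exactly one of $x_k,x_k^{-1}$ for each $k\ge2$. Since $K$ is large, there are $2nJ$ distinct signed alphabets other than $\{x_1,\dots,x_K\}$.

A de Bruijn word of order $\ell\geq2$ over such an alphabet $\mathcal A$ has length $K^\ell+\ell-1$ and contains each word of $\mathcal A^\ell$ exactly once. We choose it to begin and end with $x_1$.

Let $\ell_1,\dots,\ell_J$ be the integers supplied by Lemma 5 below. For $1\le i\le n$, let $P_i$ be a product of $J$ de Bruijn words of orders $\ell_1,\dots,\ell_J$. Let $P_i'$ be such a product with orders $\ell_J,\dots,\ell_1$. These $2nJ$ de Bruijn words are called *blocks*, and each uses a different one of our $2nJ$ alphabets. Put
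$$V_i=P_iW_iP_i',$$
where $W_i$ is a positive word in $x_1,\dots,x_K$, possibly empty, to be chosen later. The word $V_i$ is reduced.

**The word $w$.** Put $d=4QK$ and $M=d/m$, and define
$$U=V_1g_1\cdots V_ng_n,\qquad Y=y_1^2\cdots y_{2K}^2,$$
$$u=R_m(U*Y)*R_{m/k_{b_1}}(b_1)*\cdots*R_{m/k_{b_B}}(b_B),\qquad w=R_M(u).$$
The $y_i$ are new letters, and the iterated $*$ is evaluated from left to right. All these words are cyclically reduced.

**Proposition 1.** *For every choice of $W_1,\dots,W_n$, we have $s\pi(w)\ge (K-2)L/(16d)$.*

**Proposition 2.** *For some choice of $W_1,\dots,W_n$, we have $|\mathbb E_w[\psi_d]|\gtrsim N^{-d-4K}$ as $N\to\infty$.*

These propositions prove Theorem A. Indeed, $(K-2)L/(16d)\ge L/(128Q)=Q$, while $(d+4K)/d=1+1/Q$.

## 3. Systems of cycles

Graphs are finite and immersed in the rose whose petals are the letters. Each letter therefore acts on vertices by a partial injection, written on the right. A *core graph* has all valences at least $2$.

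Let $v\neq1$ be cyclically reduced. A *$v$-set* is a set $A$ of vertices such that $a\cdot v$ is defined for all $a\in A$ and $A\cdot v=A$. Each orbit of $v$ on $A$ gives an immersed closed path, called a *cycle* of $(v,A)$. By injectivity:

> **(E)** At each position of $v$, the $|A|$ paths reading $v$ from $A$ occupy distinct vertices.

A *system* is a finite list of pairs $(v,A)$ in one graph. Its cycles are counted with multiplicity. A cycle $C$ is *free* if the fundamental group of its component is a free product of $\langle C\rangle$ and a subgroup $H$, with all other cycles in that component conjugate into $H$. A system is *tight* if none of its cycles is free.

In this language, $s\pi(w)$ is the infimum of $-\chi(\Gamma)/|A|$ over core graphs $\Gamma$ and nonempty $w$-sets $A$ that are *proper algebraic* [PS2, Def. 4.2]. This means that every component of $\Gamma$:

- contains a cycle of $(w,A)$;
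- has a fundamental group with no nontrivial free splitting relative to its cycles;
- is not a circle traversed just once.

Condition (E) is the efficiency condition of [PS2]. A proper algebraic pair $(w,A)$ is a tight system.

We use two facts about families of closed paths.

**(F1)** If an edge is traversed exactly once in total, the path through it is free. Conversely, suppose a path is free. After a homotopy equivalence to a union of roses and a homotopy of the paths, some edge is traversed exactly once. In particular, a tight system traverses no edge exactly once.

**(F2)** Deleting a free cycle $D$ does not make a non-free cycle free.

To prove (F2), write the fundamental group of the component as the free product of $\langle D\rangle$ and $H$, and represent the other cycles by elements of $H$. Suppose $C\in H$ is free once $D$ is deleted, with complementary factor $H'$. Apply Kurosh's theorem to $H$ inside the free product of $\langle C\rangle$ and $H'$. It expresses $H$ as a free product of $\langle C\rangle$ and a subgroup into which all the remaining cycles are conjugate. Hence $C$ was already free before the deletion.

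**Lemma 3 (cutting).** *Suppose a tight system contains $(v_1*v_2,A)$, where $v_1,v_2$ are nontrivial and cyclically reduced. Suppose the new letter $s$ occurs in no other word of the system. Delete the $s$-edges and replace this pair by $(v_1,A)$ and $(v_2,A\cdot s)$. The result is a tight system.*

*Proof.* The occurrence of $s$ traverses, once each, the $s$-edges with source in $A\cdot v_1$. The occurrence of $s^{-1}$ traverses, once each, those with source in $A$. By (F1), $A\cdot v_1=A$. It follows that $A\cdot s$ is a $v_2$-set.

Let $\Gamma'$ be the graph with its $s$-edges removed. Let $f:P\to\Gamma'$ parametrize the cycles of the two new pairs, where $P$ is a disjoint union of circles. Form $\Theta\supset P$ by adding, for each $a\in A$, an arc from the base point over $a$ in the first pair to the base point over $a\cdot s$ in the second.

Then $\Gamma'\cup_f\Theta$ is a subgraph of the original graph containing all the original cycles. The cycles of $(v_1*v_2,A)$ factor through $\Theta$, where together they traverse every edge of $P$ exactly once.

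Suppose the new system has a free cycle. By (F1), we can replace $\Gamma'$ by a homotopy equivalent graph and homotope the cycles so that some edge is traversed exactly once. Attach $\Theta$ along the resulting map from $P$. This gives a graph homotopy equivalent to $\Gamma'\cup_f\Theta$, compatibly with the original cycles. Those cycles traverse the distinguished edge exactly once. One of them is therefore free in $\Gamma'\cup_f\Theta$, and hence in the original graph. This contradicts tightness. ∎

**Lemma 4 (rescaling).** *Suppose a tight system contains $(R_\ell(v),A)$, and the three new letters occur in no other word of the system. After passing to a subgraph, this pair can be replaced by pairs $(c,A)$, $(c^\ell,A')$ and $(v,A'')$ so that the system remains tight and $|A''|\ge|A|/\ell$.*

*Proof.* Put $z=c^\ell*v$. Lemma 3 replaces the given pair by $(c,A)$ and a pair $(z^2,A_1)$.

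Replace the latter by $(z,A_1\cup A_1\cdot z)$. Every cycle of $(z^2,A_1)$ is a power of one of the new cycles, so the cycles of the other pairs remain non-free. Delete free $z$-cycles one at a time. By (F2), we reach a tight system containing a possibly empty $z$-set $A'$.

Lemma 3 now gives $(c^\ell,A')$ and $(v,A'')$ with $|A''|=|A'|$. The pair $(c,A)$ traverses $|A|$ edges once each. By (F1), all of them are also traversed by $(c^\ell,A')$. Hence $|A|\le\ell|A'|$. ∎

## 4. The lower bound on $s\pi$

**Lemma 5 (rigidity).** *The orders $\ell_1,\dots,\ell_J$ can be chosen, independently of the $W_i$, so that the following holds. Let $\Gamma$ be a core graph with a $U$-set of size $e\ge1$ whose cycles traverse no $x_k$-edge exactly once, for any $k$. Let $Z$ be the set of endpoints of the corresponding $ne$ lifts of $V_1,\dots,V_n$. Then*
$$-\chi(\Gamma)\ge\min\Big\{\frac{KLe}{2},\ \frac{(K-2)|Z|}{4}\Big\}.$$

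*Proof.* We use the formula $-\chi(\Gamma)=\sum_a(\operatorname{val}(a)-2)/2$, whose terms are nonnegative. A *branch vertex* is a vertex of valence at least $3$. We may assume there are at most $KLe=\eta Je$ of them, since otherwise the first bound holds.

We will show that, for each $i$, all but $3\eta e$ of the lifts of $V_i$ start at vertices of valence at least $K$. The same argument, applied to $(P_i')^{-1}$ and the inverse alphabets, treats terminal vertices. At most $6n\eta e=e/2$ vertices of $Z$ then have valence less than $K$. Since $|Z|\ge e$ by (E), the second bound follows.

**Step 1: most subwords force a branch vertex.** Consider a block of order $\ell$ over $\mathcal A$. Call a word in $\mathcal A^\ell$ *unique* if it and its inverse have exactly one occurrence in total in the cyclic word $U$.

Suppose a word uses every letter of $\mathcal A$. It occurs inside no other block and inside no $W_i$. Its inverse does not occur in $U$, because $x_1^{-1}$ does not. Any second occurrence must therefore cross one of the $2nJ$ junctions within the $V_i$. The number of non-unique words is thus at most
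$$K(K-1)^\ell+2nJ\ell=o(K^\ell). \tag{1}$$

Each of the $e$ lifts of a unique word has a branch vertex in its interior. Otherwise, a second traversal of its first edge would have to follow the entire lift, in one direction or the other. By uniqueness, this second traversal is at the same position of $U$. By (E), it is then the original traversal, a contradiction.

**Step 2: one block.** Call a vertex *$h$-deep* if every word in $\mathcal A^h$ can be read from it, and *shallow* otherwise. Fix $h\ge1$.

*Claim.* If $\ell$ is large enough in terms of $h,K,n,L$, there is a position in the block at which all but $\eta e$ lifts occupy $h$-deep vertices.

Call a path with label in $\mathcal A^\ell$ *bad* if more than $\eta\ell/3$ of its first $\ell$ vertices are shallow. Try to read a uniformly random word of $\mathcal A^\ell$ from a fixed vertex. Whenever we are at a shallow vertex with at least $h$ steps remaining, the next $h$ letters are unreadable with probability at least $K^{-h}$.

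A bad path survives at least $\eta\ell/(3h)-1$ successive disjoint trials of this kind. The number of bad paths starting at branch vertices is therefore at most
$$\eta Je\,K^\ell(1-K^{-h})^{\eta\ell/(3h)-1}=e\cdot o(K^\ell/\ell). \tag{2}$$

Let $\Lambda=K^\ell+\ell-1$, and number the positions in the block $0,\dots,\Lambda$. A *window* is a subpath of length $\ell$, in one of the $e$ lifts of the block, that starts at a branch vertex. We say that it covers its first $\ell$ positions.

The label of a window determines its position in the block. Its initial vertex then determines the lift, by (E). Thus (2) also bounds the number of bad windows.

We count the pairs (lift, position $\tau$) at which the vertex is shallow. First discard the positions with $\tau<\ell$ or $\tau>\Lambda-\ell$, and those whose preceding $\ell$ letters form a non-unique word. By (1), this discards $e\cdot o(\Lambda)$ pairs.

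By Step 1, each remaining pair is covered by a window. Bad windows cover $e\cdot o(\Lambda)$ pairs, by (2). On each lift, choose a minimal family of non-bad windows covering the same positions as all the non-bad windows. It covers each position at most twice, so it has at most $2\Lambda/\ell$ members. These cover at most $2\eta\Lambda/3$ shallow positions.

There are therefore at most $(2\eta/3+o(1))e\Lambda$ shallow pairs. Averaging over positions proves the claim.

**Step 3: returning to the initial vertex.** Choose the orders inductively. Let $\Lambda_{j-1}$ be the total length of the first $j-1$ blocks of $P_i$. Put $h_j=J^2(\Lambda_{j-1}+1)$, and choose $\ell_j$ so that Step 2 applies with $h=h_j$.

Fix $i$, and let $\mathcal A_j$ be the alphabet of the $j$th block of $P_i$. Let $D_j(r)$ be the set of vertices that are $r$-deep for $\mathcal A_j$. For $r\ge1$, these sets decrease with $r$ and consist of vertices of valence at least $K$. In particular, they have size at most $\eta Je$. So for some $1\le r\le h_j$,
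$$|D_j(r)\setminus D_j(r+1)|\le\eta Je/h_j .$$
Put $G_j=D_j(r)$, and note that $G_j\supseteq D_j(h_j)$.

Each letter of $\mathcal A_j$ maps $D_j(r+1)$ injectively into $G_j$. Hence each $x_k^{\pm1}$ maps all but $\eta Je/h_j$ vertices of $G_j$ into $G_j$. Composing these partial injections gives:

> **(I)** Any given word of length at most $\Lambda_{j-1}$ in the letters $x_k^{\pm1}$ maps all but $\eta e/J$ vertices of $G_j$ into $G_j$.

Put $G_{>j}=\bigcup_{j'>j}G_{j'}$. The $J$ sets $G_j\setminus G_{>j}$ are disjoint sets of branch vertices. Choose $j$ with $|G_j\setminus G_{>j}|\le\eta e$.

By Step 2, there is a position in the $j$th block at which all but $\eta e$ lifts lie in $G_j$. By (E), all but $2\eta e$ lifts lie in $G_{>j}$ at this position.

Now read backwards to the start of $P_i$. The word read has length at most $\Lambda_j$, so (I) applies to every $G_{j'}$ with $j'>j$. We lose at most another $\eta e$ lifts in total. Thus all but $3\eta e$ lifts start in $G_{>j}$, at vertices of valence at least $K$. ∎

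### Proof of Proposition 1

Let $(w,A)$ be proper algebraic in a core graph $\Gamma$, and put $\delta=|A|/d$.

Apply Lemma 4 to $w=R_M(u)$, and then use Lemma 3 to separate the factors of $u$. Apply Lemma 4 to each factor, and finally apply Lemma 3 to $U*Y$. We obtain a tight system in a subgraph of $\Gamma$ containing:

- a $U$-set of size $e\ge\delta$;
- for every letter $b$, a $b$-set $A_b$ with $|A_b|\ge k_b\delta$.

Its other words involve no letter of $U$. By (F1), Lemma 5 applies. Let $Z$ be as in that lemma. Put $Z_p=Z\cdot t_p$, omitting undefined images, and put $Z_S=\bigcup_{p\in S}Z_p$.

Let $b=b_{S,T}$. By (F1), every edge traversed by $(b,A_b)$ is also traversed by a $U$-cycle. Its source therefore lies in $Z_S$ and its target in $Z_T$. Every vertex of $A_b$ is both a source and a target of such edges. Hence
$$k_b\delta\le|A_b|\le|Z_S\cap Z_T|. \tag{3}$$

For a vertex $a\in Z_{[m]}$, put $\theta_a=|\{p:a\in Z_p\}|/m$. Since $|Z_p|\le|Z|$, we have $\sum_a\theta_a\le|Z|$.

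For a uniform $k$-subset $S$ of $[m]$, the probability that $a\in Z_S$ is at most $\min(1,k\theta_a)$. Average (3) over independent uniform $k$-subsets $S,T$, and divide by $k$. This gives
$$\delta\le\sum_a\theta_a\min\Big(k\theta_a,\frac1{k\theta_a}\Big).$$
Sum over the $L$ values $k=1,2,4,\dots,m$. For each $a$, the minima form two geometric progressions with total sum at most $4$. Therefore $L\delta\le4|Z|$.

Lemma 5 now gives $-\chi(\Gamma)\ge(K-2)L\delta/16$. Dividing by $|A|=d\delta$ proves the proposition. ∎

## 5. The Fourier coefficient

Throughout this section, $N$ is sufficiently large, permutations act on the right, and implied constants are independent of $N$.

### 5.1 Character identities

We use the classical formulas of Frobenius and Schur, valid for every irreducible character $\psi$ of $S_N$:
$$\mathbb E_s\,\psi(\sigma s\sigma's^{-1})=\frac{\psi(\sigma)\psi(\sigma')}{\dim\psi},\qquad \mathbb E\,\psi(Y)=(\dim\psi)^{1-2K}. \tag{4}$$

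Let $\gamma_j(\sigma)$ be the number of $j$-cycles of $\sigma$, and give $\gamma_j$ weight $j$. The stable irreducible characters of level at most $k$ form a basis of the polynomials of weight at most $k$ in the $\gamma_j$ [HP, App. B]. For large $N$, the mean of a fixed such polynomial equals its mean when the $\gamma_j$ are independent Poisson variables of means $1/j$.

Counting invariant subsets gives the formal identity
$$\sum_k\psi_k\,\xi^k=(1-\xi)\prod_j(1+\xi^j)^{\gamma_j}. \tag{5}$$

We also use the following orthogonality property.

> **(O)** A product of at most $r$ indicators of the form $\mathbf 1[a\cdot\sigma=a']$ is orthogonal to every irreducible character of level greater than $r$.

Indeed, such a product is a matrix coefficient of $(\mathbb C^N)^{\otimes r}$, whose constituents have level at most $r$.

**Lemma 6.** *For each $\ell$ and each stable irreducible $\psi$ there are constants $\kappa_\ell(\psi,\varphi)$, only finitely many of them nonzero, such that averaging over the three new letters gives*
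$$\mathbb E\big[\psi(R_\ell(v))\mid v\big]=\sum_\varphi\kappa_\ell(\psi,\varphi)\,\frac{\varphi(v)}{\dim\psi\,\dim\varphi}.$$
*The sum is over stable irreducible characters. Moreover:*

1. *$\kappa_\ell(\psi,\varphi)=0$ if $\ell|\varphi|<|\psi|$.*
2. *If $|\varphi|=k$, then $\kappa_\ell(\psi_{\ell k},\varphi)\ne0$ exactly when $\varphi=\psi_k$.*

*Proof.* Write $f^{(\ell)}(\sigma)=f(\sigma^\ell)$. Apply (4), expand $\psi^{(2)}$ in irreducible characters, and apply (4) again. This gives the formula with
$$\kappa_\ell(\psi,\varphi)=\langle\psi^{(2)},\varphi\rangle\,\langle\psi,\varphi^{(\ell)}\rangle .$$
The function $\gamma_j^{(\ell)}$ equals $\ell\gamma_{j\ell}$ plus terms of smaller weight. So $\varphi^{(\ell)}$ has weight at most $\ell|\varphi|$, which proves the first assertion.

For a product of falling factorials $f=\prod_j(\gamma_j)_{r_j}$, equation (5) and the Poisson law give
$$\sum_k\langle\psi_k,f\rangle\,\xi^k=\prod_j\Big(\frac{1+\xi^j}{j}\Big)^{r_j}.$$
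Consequently, for any polynomial $f$ of weight at most $k$, the number $\langle\psi_k,f\rangle$ is the value at $\gamma_j=1/j$ of the weight-$k$ part of $f$. The substitution $\gamma_j\mapsto\ell\gamma_{j\ell}$ preserves this evaluation. So for $|\varphi|=k$,
$$\langle\psi_{\ell k},\varphi^{(\ell)}\rangle=\langle\psi_k,\varphi\rangle .$$

It remains to show that $\langle\psi_{\ell k}^{(2)},\psi_k\rangle\ne0$. Squaring preserves odd cycles and splits each even cycle in two. By (5) and the Poisson law,
$$\begin{aligned}\sum_{r,k}\langle\psi_r^{(2)},\psi_k\rangle\,\xi^r\zeta^k&=(1-\xi)(1-\zeta)\exp\Big(\sum_{j\ge1}\frac{\xi^j+\zeta^j+\xi^j\zeta^j}{j}+\sum_{i\ge1}\frac{\xi^i+\xi^i\zeta^{2i}}{i}\Big)\\&=\frac1{(1-\xi)(1-\xi\zeta)(1-\xi\zeta^2)}.\end{aligned}$$
The coefficient of $\xi^r\zeta^k$ is positive whenever $r\ge k$. ∎

The next lemma contains the contribution of open paths.

**Lemma 7.** *For $o\in[N]$, put*
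$$I(N)=\mathbb E\Big[\prod_{i=1}^n\Big(\mathbf 1[o\cdot g_i=o]-\frac1N\Big)\prod_b\psi_{k_b}(b)\Big].$$
*This quantity does not depend on $o$, and $|I(N)|\gtrsim N^{-2n}$.*

*Proof.* We first recall the top spherical function of the Johnson scheme. Fix a bijection between two $k$-subsets $X,X'$ of $[N]$, and put $j=|X'\setminus X|$. Then
$$\mathbb E\big[\psi_k(b)\,\mathbf 1[b\text{ extends the bijection}]\big]=\frac{(-1)^j}{(N)_k\binom{N-k}{j}}. \tag{6}$$

To see this, project the basis vector $X$ of the permutation module on $k$-subsets to its $(N-k,k)$ constituent. Let $f_X$ be the normalized projection. By the branching rule, $f_X$ spans the vectors of this constituent that are fixed by the pointwise stabilizer of $X$. The mean of $\psi_k$ over all extensions of the bijection is therefore $\omega(j)=\langle f_{X'},f_X\rangle$.

The sum of $f_{X'}$ over all $X'$ containing a given $(k-1)$-set is zero. Pairing this sum with $f_X$ gives
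$$(j+1)\,\omega(j)+(N-k-j)\,\omega(j+1)=0\qquad(0\le j<k).$$
Since $\omega(0)=1$, formula (6) follows.

Now condition on the independent uniform points $o_p=o\cdot t_p$. For $g_i=t_pbt_q^{-1}$, the event $o\cdot g_i=o$ is the event $o_p\cdot b=o_q$. The conditional expectation factors over the letters $b$. By (O), only the product of all $k_b$ indicators can contribute to the factor of $b$.

If two of the $o_p$ coincide, then the letter $b_{[m],[m]}$ has fewer than $m$ distinct indicators, and its factor vanishes by (O). Otherwise (6) applies to every $b=b_{S,T}$, with $j=j_b:=|T\setminus S|$. Hence
$$I(N)=\frac{(N)_m}{N^m}\prod_b\frac{(-1)^{j_b}}{(N)_{k_b}\binom{N-k_b}{j_b}}.$$
The estimate follows from $\sum_b(k_b+j_b)\le2n$. ∎

### 5.2 Choosing the words $W_i$

For $W=(W_1,\dots,W_n)$, put
$$F_W(N)=\mathbb E\Big[\psi_1(U)\prod_b\psi_{k_b}(b)\Big].$$

**Lemma 8.** *There is a fixed tuple $W$ of positive words such that $|F_W(N)|\gtrsim N^{1-K-2n}$.*

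*Proof.* We first average over random words $W_i$ whose length grows slowly with $N$. We then extract a fixed tuple using a uniform bound on rational functions, in the spirit of the polynomial method of [CGTV].

**Step 1: expansion.** Let $\mathcal G$ be the event that every $X\subseteq[N]$ with $2\le|X|\le N/2$ satisfies $|X\cdot x_k\setminus X|>|X|/10$ for some $k$.

For a set of size $r$, one random permutation fails this inequality with probability at most
$$\binom r{\lfloor r/10\rfloor}(r/N)^{0.9r}\le\big(1.4\,(r/N)^{0.9}\big)^r.$$
Hence
$$\Pr(\mathcal G^c)\le\sum_{2\le r\le N/2}\binom Nr\big(1.4\,(r/N)^{0.9}\big)^{Kr}=O(N^{2-1.8K}). \tag{7}$$
The last estimate is immediate for the terms with $r<10$. For the other terms, use $1.4\le(r/N)^{-1/2}$ and $\binom Nr\le(r/N)^{-3r}$. When $K\ge15$, the $r$th term is then at most
$$(r/N)^{Kr/5}\le(r/N)^{2K}\,2^{-K(r-10)/5},$$
and these bounds sum to $O(N^{-2K})$.

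On $\mathcal G$, the group $\langle x_1,\dots,x_K\rangle$ is either transitive, or has one fixed point and one other orbit. By (7) and inclusion–exclusion, the probability that $\mathcal G$ holds and there is a fixed point is $(1+o(1))N^{1-K}$.

Let $\rho$ be the representation on the sum-zero vectors of $\mathbb C^N$, whose character is $\psi_1$. Let $\Pi$ be the orthogonal projection onto the vectors fixed by all the $\rho(x_k)$. Put
$$T=\frac1{K+1}\Big(\mathrm{Id}+\sum_k\rho(x_k)\Big).$$
On $\mathcal G$, the large orbit has edge expansion at least $1/10$. Cheeger's inequality therefore gives $\varepsilon=\varepsilon(K)>0$ such that, for $f\in\ker\Pi$,
$$\|f\|^2-\|Tf\|^2\ge\frac1{(K+1)^2}\sum_k\|\rho(x_k)f-f\|^2\ge\varepsilon\|f\|^2.$$
Put $\lambda=\lceil\log^2N\rceil$. On $\mathcal G$ we obtain $\|T^\lambda-\Pi\|\le(1-\varepsilon)^{\lambda/2}$, which decays faster than any power of $N$.

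**Step 2: averaging over $W$.** Choose the $W_i$ independently, each as a product of $\lambda$ independent uniform elements of $\{1,x_1,\dots,x_K\}$. Let $\overline F(N)$ be the mean of $F_W(N)$.

Averaging over $W$ replaces each $\rho(V_i)$ in $\psi_1(U)$ by $\rho(P_i)T^\lambda\rho(P_i')$. We have $\rho(P_i)\Pi\rho(P_i')=\Pi$. So on $\mathcal G$, the mean of $\psi_1(U)$ over $W$ equals
$$\operatorname{tr}\big(\Pi\rho(g_1)\cdots\Pi\rho(g_n)\big),$$
up to an error smaller than any power of $N$.

This trace is zero in the transitive case. If $o$ is the fixed point, then $\Pi$ projects onto the span of $\mathbf 1_{\{o\}}-\frac1N\mathbf 1$, and the trace is
$$\Big(1-\frac1N\Big)^{-n}\prod_i\Big(\mathbf 1[o\cdot g_i=o]-\frac1N\Big).$$

The letters $x_k$ are independent of the letters $t_p$ and $b$. The integrand defining $F_W$ is bounded in absolute value by $N^{n+1}$. Therefore
$$\overline F(N)=(1+o(1))N^{1-K}I(N)+O(N^{n+3-1.8K}).$$
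Since $K$ is large, we have $0.8K>3n+2$. Lemma 7 gives
$$|\overline F(N)|\gtrsim N^{1-K-2n}. \tag{8}$$

**Step 3: a uniform bound.** Put $\Lambda=|U|+n$. The character $\psi_k(\sigma)$ is a polynomial in the numbers $\operatorname{fix}(\sigma^j)$, of weight at most $k$. Thus $F_W$ is a linear combination, with coefficients independent of $W$, of expectations
$$\Phi(N)=\mathbb E\prod_{i=1}^r\operatorname{fix}(v_i).$$
Here $r\le n+1$, each $v_i$ is $U$ or a power of a letter $b$, and $\sum_i|v_i|\le\Lambda$.

For $N\ge\Lambda$, we have the standard formula [HP, §6]
$$\Phi(N)=\sum_\Delta\frac{(N)_{|V(\Delta)|}}{\prod_x(N)_{|E_x(\Delta)|}}. \tag{9}$$
The sum is over the quotients $\Delta$, immersed in the rose, of the disjoint union of the circles reading the $v_i$. The set $E_x(\Delta)$ consists of the edges labelled $x$. Each such $\Delta$ has $-\chi(\Delta)\ge0$.

There are at most $(\Lambda+1)^r\Lambda^{2(j+r)}$ quotients with $-\chi(\Delta)=j$. To see this, trace the circles in order, as in [BS]. Record whether each base point is new and, if it is not, which earlier vertex it equals. Then record the time and target of every step that creates a new edge ending at an old vertex. The number of such steps is $j$ plus the number of new base points. These data determine the quotient.

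Replace $N$ in (9) by a complex number $\zeta$ with $|\zeta|\ge2\Lambda^2$. A summand with $-\chi(\Delta)=j$ then has modulus at most $4|\zeta|^{-j}$. Summing over $j$, we find that the rational function $F_W$ is holomorphic in this region, including at infinity, and satisfies
$$|F_W(\zeta)|\le C_0\Lambda^{3n+3},$$
where $C_0$ is independent of $W$.

Suppose that every $F_W$ vanishes at infinity to order at least $D=K+2n$. The maximum principle, applied to $\zeta^DF_W(\zeta)$, gives
$$|F_W(N)|\le C_0\Lambda^{3n+3}(2\Lambda^2/N)^D\qquad(N\ge2\Lambda^2).$$
The tuples used in Step 2 have $\Lambda=O(\log^2N)$. It follows that $|\overline F(N)|\le N^{-D}(\log N)^{O(1)}$, contradicting (8).

Hence some $F_W$ is nonzero and vanishes at infinity to order at most $D-1$. This is the required estimate. ∎

### 5.3 Proof of Proposition 2

Fix $W$ as in Lemma 8. By (4), every stable irreducible $\psi$ satisfies
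$$\mathbb E_u[\psi]=\mathbb E\Big[\psi\big(R_m(U*Y)\big)\prod_b\frac{\psi\big(R_{m/k_b}(b)\big)}{\dim\psi}\Big]. \tag{10}$$
The product over $b$ has absolute value at most $1$.

Average the first factor over its letters that are not in $U$. These letters occur in no other factor. By Lemma 6 and (4), the result is
$$\frac1{\dim\psi}\sum_\varphi\kappa_m(\psi,\varphi)\,\frac{\varphi(U)}{(\dim\varphi)^{2K+1}}.$$
The terms with $|\varphi|\ge2$ are uniformly $O(N^{-4K})$. If $|\psi|>m$, there are no other terms, so
$$\mathbb E_u[\psi]=O(N^{-4K})\qquad(|\psi|>m). \tag{11}$$

For $\psi=\psi_m$, the only other term has $\varphi=\psi_1$, and its coefficient is nonzero. Keep this term, and expand each factor $\psi_m(R_{m/k_b}(b))$ in (10) using Lemma 6.

In this expansion, characters of $b$ of level less than $k_b$ do not occur. At level $k_b$, exactly one occurs, namely $\psi_{k_b}$. Those of higher level integrate to zero against $\psi_1(U)$ by (O), since $b$ occurs only $k_b$ times in $U$. Hence, for a constant $\kappa\ne0$,
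$$\mathbb E_u[\psi_m]=\frac{\kappa\,F_W(N)}{(\dim\psi_m)^{2B+1}\,(N-1)^{2K+1}\,\prod_b\dim\psi_{k_b}}+O(N^{-4K}).$$

Put $\alpha=(2B+1)m+3n$. This number does not depend on $K$, so we may assume $K>\alpha+m$. Lemma 8 then gives
$$|\mathbb E_u[\psi_m]|\gtrsim N^{-3K-\alpha}. \tag{12}$$

Finally, apply Lemma 6 to $w=R_M(u)$ and $\psi_d=\psi_{Mm}$. By (11), there is a constant $\kappa'\ne0$ such that
$$\mathbb E_w[\psi_d]=\frac1{\dim\psi_d}\Big(\kappa'\,\frac{\mathbb E_u[\psi_m]}{\dim\psi_m}+O(N^{-4K})\Big).$$
By (12), the first term dominates. Therefore
$$|\mathbb E_w[\psi_d]|\gtrsim N^{-d-3K-\alpha-m}\ge N^{-d-4K}.$$
This proves Proposition 2 and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Now put $Y=y_1^2\cdots y_Q^2$ and $M=Q^2$, and take
$$w=R_M(Y)=c\,t\,z^2\,t^{-1},\qquad z=c^MsYs^{-1}.$$

**Upper bound on $s\pi(w)$.** Start with a $c$-cycle on the vertex set $A=\mathbb Z/M$. At the vertex $0$, attach a $t$-loop and an $s$-edge leading to a rose with petals $y_1,\dots,y_Q$. From each other vertex of $A$, attach a $t$-edge leading to the base point of a separate circle reading $z$.

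The result is a connected core graph $\Gamma$ with $-\chi(\Gamma)=M+Q$, and $A$ is a $w$-set.

The Whitehead graph at a vertex has the half-edges there as its vertices and the turns taken by the cycles as its edges. Write $x^+$ for an outgoing $x$-edge and $x^-$ for an incoming one. Each Whitehead graph has a Hamiltonian cycle:

| Vertex of $\Gamma$ | Hamiltonian cycle |
|---|---|
| $0$ | $c^-,t^+,c^+,t^-,s^+$ |
| another vertex of $A$ | $c^-,t^+,c^+$ |
| the vertex of the rose | $s^-,y_1^+,y_1^-,\dots,y_Q^+,y_Q^-$ |
| the base point of a separate circle | $t^-,c^+,s^+$ |
| a vertex of valence $2$ | a double edge |

All the Whitehead graphs are therefore connected and have no cut vertex or bridge. By Whitehead's criterion for graphs (see [W1, §2]), this implies that $\pi_1(\Gamma)$ has no free splitting relative to the cycles. Thus $(w,A)$ is proper algebraic, and
$$s\pi(w)\le\frac{M+Q}{M}=1+\frac1Q .$$

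**Lower bound on $\pi(w)$.** A subgroup realizing $\pi(w)$ is a proper algebraic extension of $\langle w\rangle$. Its core graph $\Gamma$ therefore carries a tight system $(w,A)$ with $|A|=1$.

Lemma 4 gives a tight system with a nonempty $Y$-set $A''$, in which no other word involves the $y_i$. By (E) and (F1), the two occurrences of $y_i$ in $Y$ traverse the same set of edges. Inductively, $A''\cdot y_i=A''$ for all $i$.

Every vertex of $A''$ thus has valence at least $2Q$. Hence $\pi(w)=1-\chi(\Gamma)\ge Q$. ∎
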